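\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Smallest nonabelian quotients of surface braid groups\\ by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tan's theorem on the smallest nonabelian quotients
of the surface braid group $B_n(\Sigma_g)$, including the cases of equality.
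Two elementary index computations replace Kolay's theorem on quotients of
$B_n$ and the theory of just 2-step nilpotent groups.
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge1$. The
\emph{surface braid group} $B_n(\Sigma_g)$ is the fundamental group of the
space of $n$-element subsets of $\Sigma_g$. The braids supported in a disk
give a homomorphism from the Artin braid group $B_n$ to $B_n(\Sigma_g)$, and
the permutation of the $n$ points gives a surjection $B_n(\Sigma_g)\to S_n$.

Kolay \cite{Kolay} proved that for $n\ge5$ every noncyclic quotient of $B_n$
other than $S_n$ has more than $n!$ elements. His theorem is also an input to
recent work on quotients of Artin groups \cite{GHP,HNRSV}. Tan \cite{Tan}
combined it with Newman's classification of just 2-step nilpotent groups
\cite{Newman} to find the smallest nonabelian quotients of $B_n(\Sigma_g)$.

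This note proves Tan's theorem directly from a presentation of the group.
Following \cite{Tan}, call a finite quotient $B_n(\Sigma_g)\to G$
\emph{braid-reduced} if the image of $B_n$ in $G$ is cyclic. The $p$-groups
$\I(p^j,g)$ and $\II(p^j,g)$ are described in Construction~\ref{standard}.

\begin{theorem}[Tan \cite{Tan}]\label{main}
Let $G$ be a finite nonabelian quotient of $B_n(\Sigma_g)$, where $n\ge5$ and
$g\ge1$. Write $p$ for the least prime factor of $g+n-1$, and put $j=2$ if
$p=2$ and $j=1$ otherwise.
\begin{enumerate}
\item[\textup{(a)}] If $G$ is not braid-reduced, then $|G|\ge n!$, and
equality holds exactly when $G\cong S_n$.
\item[\textup{(b)}] If $G$ is braid-reduced, then it is 2-step nilpotent and
$|G|\ge p^{2g+j}$. Equality holds exactly when $G$ is isomorphic to
$\I(p^j,g)$ or $\II(p^j,g)$. These two groups are nonisomorphic, and both
occur as braid-reduced quotients.
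\end{enumerate}
Consequently $S_n$ is the unique smallest non-nilpotent quotient of
$B_n(\Sigma_g)$.
\end{theorem}

\begin{remark}[Fewer strands]
The proof of (b) works for all $n\ge3$. The hypothesis $n\ge5$ is used once,
in (a), to know that proper quotients of $S_n$ are cyclic. For two strands,
see \cite{AMP}.
\end{remark}

\paragraph{Proof method.}
For (a), let $H_k\le G$ be generated by the images of the Artin generators
$\sigma_k,\dots,\sigma_{n-1}$. If $\sigma_k\notin H_{k+1}$, one can write
down $n-k+1$ distinct cosets of $H_{k+1}$ in $H_k$, and multiplying these
indices produces $n!$. For $k\ge2$ the condition holds because
$\sigma_{k-1}$ centralizes $H_{k+1}$ but not $\sigma_k$. For $k=1$ there is
no generator $\sigma_0$, and the main observation of this note is that a
handle of the surface can take its place. By comparison, Kolay's proof counts
conjugates of a half twist, inducts in steps of two, and needs a separate
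argument for $n=6$.

For (b), taking commutators with the generators gives the exact formula
$|G|=|G'|^{2g}\,|Z(G)|$ for every braid-reduced quotient. The bound follows
at once, with no reduction to a minimal quotient, and equality determines the
center. A choice of symplectic basis then identifies $G$.

Apart from textbook algebra, the only result we quote is Bellingeri's
presentation of $B_n(\Sigma_g)$ \cite{Bellingeri}, which is also the starting
point of \cite{Tan}. Several of the steps have earlier sources.
The coset representatives in Lemma~\ref{cosets} are those of the classical
proof of the Coxeter presentation of $S_n$ (see \cite{Brown}), where they
give an upper bound. Lemma~\ref{cosets}(i) is standard. Dividing by a central
subgroup, as in Case~1 of the proof of (a), appears in \cite{Castel,Kolay}.
The relations in Lemma~\ref{reduced} are in \cite{Tan} and go back to
Bellingeri, Gervais and Guaschi \cite{BGG}. Lemma~\ref{center} is a general
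form of a linear independence argument in \cite{Tan}, and
Proposition~\ref{recognition} uses the $p$th power map as in
\cite{Newman,Tan}. We prove all of these here.

Section~\ref{sec:heis} contains the group theory needed for (b), and
Section~\ref{sec:proof} proves Theorem~\ref{main}. Throughout,
$[x,y]=xyx^{-1}y^{-1}$ and $G'=[G,G]$.

\section{Groups of Heisenberg type}\label{sec:heis}

In this section we compute the index of the center in a class of nilpotent
groups, and then describe the two extremal groups.

\begin{definition}[Heisenberg system]
Let $G$ be a group with center $Z$, and let $c\in Z$. Elements
$x_1,y_1,\dots,x_g,y_g$ form a \emph{Heisenberg system with commutator $c$}
if they generate $G$ together with $Z$, any two of them with different
subscripts commute, and $[x_r,y_r]=c$ for all $r$.
\end{definition}

\begin{lemma}[Index of the center]\label{center}
If $G$ has a Heisenberg system whose commutator $c$ has finite order $d$,
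then $G'=\ang{c}$ and $G/Z\cong(\ZZ/d\ZZ)^{2g}$.
\end{lemma}

\begin{proof}
The generators commute modulo the central subgroup $\ang{c}$, so
$G'=\ang{c}$. Commutators are therefore central, hence multiplicative in each
variable, and
\[
 G\longrightarrow\ang{c}^{2g},\qquad
 u\longmapsto\bigl([u,y_1],[x_1,u],\dots,[u,y_g],[x_g,u]\bigr)
\]
is a homomorphism. Its kernel is $Z$. It is onto because it sends
$x_1,y_1,\dots,x_g,y_g$ to the standard generators of $\ang{c}^{2g}$.
\end{proof}

For the rest of the section $p$ is any prime and $q=p^j$, where $j=2$ if
$p=2$ and $j=1$ otherwise.

\begin{construction}[The extremal groups]\label{standard}
For $\epsilon\in\{0,1\}$, let $E_\epsilon$ have generators
$z,x_1,y_1,\dots,x_g,y_g$ and the following relations: $z$ is central,
generators with different subscripts commute, and
\[
 z^q=1,\qquad [x_r,y_r]=z^{q/p}\ \ (r\ge1),\qquad
 x_1^p=y_1^p=z^\epsilon,\qquad x_r^p=y_r^p=1\ \ (r\ge2).
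\]
Put $\I(p^j,g)=E_0$ and $\II(p^j,g)=E_1$. These are the presentations of the
central products that carry the same names in \cite{Tan}; the factors are the
groups $\ang{z,x_r,y_r}$.
\end{construction}

\begin{lemma}[Order of the extremal groups]\label{order}
The group $E_\epsilon$ has order $p^{2g}q$, and its center is $\ang{z}$, of
order $q$.
\end{lemma}

\begin{proof}
Let $\xi\in\CC$ be a primitive $pq$th root of unity. On functions
$f\colon\FF_p^g\to\CC$, consider the usual shift and clock operators: $X_r$
replaces the variable $v_r$ by $v_r+1$, and $Y_r$ multiplies by $\xi^{qv_r}$.
They have order $p$, they commute when their subscripts differ, and
$[X_r,Y_r]=\xi^q$. Hence
\[
 z\mapsto\xi^p,\qquad (x_1,y_1)\mapsto(\xi^\epsilon X_1,\xi^\epsilon Y_1),
 \qquad (x_r,y_r)\mapsto(X_r,Y_r)\ \ (r\ge2)
\]
is a representation of $E_\epsilon$, and so $z$ has order exactly $q$.
By Lemma~\ref{center} the center has index $p^{2g}$. Its subgroup $\ang{z}$
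has index at most $p^{2g}$, since $E_\epsilon/\ang{z}$ is abelian and is
generated by $2g$ elements of order dividing $p$. Thus the two subgroups
coincide.
\end{proof}

\begin{proposition}[Recognition]\label{recognition}
Suppose that $G$ has center $Z=\ang{z}$ of order $q$ and a Heisenberg system
with commutator $c=z^{q/p}$. Then $G$ is isomorphic to $E_0$ or $E_1$.
Moreover $E_0\not\cong E_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{center}, $V=G/Z$ is an $\FF_p$-vector space of dimension $2g$,
and $[x,y]=c^{\omega(xZ,yZ)}$ defines a nondegenerate alternating form
$\omega$ on $V$. Every $p$th power is central, so we may define
$\nu\colon G\to\FF_p$ by $x^p\in z^{\nu(x)}Z^p$, where $Z^p=\ang{z^p}$.
Since commutators are central,
\[
 (xy)^p=x^py^p[y,x]^{p(p-1)/2}.
\]
The last factor lies in $Z^p$: it is trivial if $p$ is odd, and it is a power
of $c=z^2$ if $p=2$. So $\nu$ is a homomorphism. It vanishes on $Z$, and we
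regard it as a linear form on $V$.

If $\nu=0$, put $\epsilon=0$ and take any symplectic basis
$e_1,f_1,\dots,e_g,f_g$ of $V$. Otherwise put $\epsilon=1$, write
$\nu=\omega(\,\cdot\,,w)$, choose $e_1$ with $\nu(e_1)=1$, and set
$f_1=e_1+w$. Then $\omega(e_1,f_1)=\nu(f_1)=1$. Extend $e_1,f_1$ to a
symplectic basis; the new vectors are orthogonal to $w=f_1-e_1$. In both cases
$\nu$ equals $\epsilon$ on $e_1,f_1$ and $0$ on the other basis vectors.

Multiplying an element by $u\in Z$ multiplies its $p$th power by $u^p$. We can
therefore lift this basis to elements $x_r,y_r\in G$ with
$x_1^p=y_1^p=z^\epsilon$ and $x_r^p=y_r^p=1$ for $r\ge2$. Together with $z$
they generate $G$ and satisfy the relations of $E_\epsilon$. The resulting
surjection $E_\epsilon\to G$ is an isomorphism, as both groups have order
$p^{2g}q$.

Finally, by Lemma~\ref{order} the hypotheses hold for $E_0$ and $E_1$
themselves. In $E_0$ the homomorphism $\nu$ kills the generators, so every
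$p$th power lies in $Z^p$. In $E_1$ we have $x_1^p=z\notin Z^p$.
\end{proof}

\section{Small quotients of $B_n(\Sigma_g)$}\label{sec:proof}

We recall the presentation, draw two consequences from its relations, and
then prove the two parts of Theorem~\ref{main}.

\begin{theorem}[Bellingeri {\cite[Theorem 1.2]{Bellingeri}}]\label{presentation}
Let $n\ge2$ and $g\ge1$. The group $B_n(\Sigma_g)$ is generated by the images
$\sigma_1,\dots,\sigma_{n-1}$ of the Artin generators and by elements
$a_1,b_1,\dots,a_g,b_g$. Defining relations are the braid relations
\[
 \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
 [\sigma_i,\sigma_l]=1\quad(|i-l|\ge2),
\]
together with
\begin{align}
 &[a_r,\sigma_i]=[b_r,\sigma_i]=1 &&(i\ge2),\tag{R1}\\
 &[a_r,\sigma_1^{-1}a_r\sigma_1^{-1}]=[b_r,\sigma_1^{-1}b_r\sigma_1^{-1}]=1,
   \tag{R2}\\
 &[u,\sigma_1v\sigma_1^{-1}]=1
   &&(u\in\{a_s,b_s\},\ v\in\{a_r,b_r\},\ s<r),\tag{R3}\\
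 &[a_r,\sigma_1^{-1}b_r\sigma_1^{-1}]=\sigma_1^2,\tag{R4}\\
 &[a_1,b_1^{-1}]\cdots[a_g,b_g^{-1}]
   =\sigma_1\sigma_2\cdots\sigma_{n-1}^2\cdots\sigma_2\sigma_1.\tag{TR}
\end{align}
\end{theorem}

We use the same letters for the generators and for their images in a finite
quotient $G$. Put
\[
 H_k=\ang{\sigma_k,\dots,\sigma_{n-1}}\le G,
\]
so that $H=H_1$ is the image of $B_n$. The first lemma uses only the braid
relations.

\begin{lemma}[Counting cosets]\label{cosets}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The $\sigma_i$ are conjugate in $H$. If two consecutive
ones commute, they are all equal.
\item[\textup{(ii)}] If $1\le k\le n-2$ and $\sigma_k\notin H_{k+1}$, then
$[H_k:H_{k+1}]\ge n-k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $k$, put $w_{k-1}=1$ and $w_i=\sigma_i\sigma_{i-1}\cdots\sigma_k$
for $k\le i\le n-1$. Then
\begin{equation}\label{shift}
 \sigma_lw_i=w_i\sigma_{l+1}\qquad(k\le l<i).
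\end{equation}
Indeed, $\sigma_l$ commutes past $\sigma_i\cdots\sigma_{l+2}$, then
$\sigma_l\sigma_{l+1}\sigma_l$ becomes $\sigma_{l+1}\sigma_l\sigma_{l+1}$, and
the last $\sigma_{l+1}$ commutes past $\sigma_{l-1}\cdots\sigma_k$.

(i) Take $k=1$ and $w=w_{n-1}$. By \eqref{shift} we have
$w^{-1}\sigma_lw=\sigma_{l+1}$, so any two of the $\sigma_i$ are conjugate by
a power of $w$. If $\sigma_l$ and $\sigma_{l+1}$ commute, the braid relation
makes them equal. Then $w$ commutes with $\sigma_l$, and all the $\sigma_i$
equal $\sigma_l$.

(ii) Write $K=H_{k+1}$. We show that the $n-k+1$ cosets
$w_{k-1}K,\dots,w_{n-1}K$ are distinct. Let $h<i$. By \eqref{shift}, left
multiplication by each of $\sigma_k,\dots,\sigma_{i-1}$ fixes $w_iK$, and
hence so does left multiplication by $w_h^{-1}$. If $w_hK=w_iK$, multiplying
by $w_h^{-1}$ gives $K=w_iK$. But $w_i\in K\sigma_k$, so this would put
$\sigma_k$ in $K$.
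\end{proof}

\begin{lemma}[Braid-reduced relations]\label{reduced}
Let $n\ge3$. A finite group is a braid-reduced quotient of $B_n(\Sigma_g)$ if
and only if it is generated by a central element $\sigma$ satisfying
$\sigma^{2(g+n-1)}=1$ and a Heisenberg system $a_1,b_1,\dots,a_g,b_g$ with
commutator $\sigma^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cosets}(i), $H$ is cyclic exactly when all the $\sigma_i$ equal
one element $\sigma$. This element is then central, by (R1) with $i=2$. Now
substitute a central element $\sigma$ for every $\sigma_i$ in
Theorem~\ref{presentation}. The braid relations, (R1) and (R2) hold
automatically. Relations (R3) and (R4) say that the $a_r,b_r$ form a
Heisenberg system with commutator $\sigma^2$. Given this,
$[a_r,b_r^{-1}]=\sigma^{-2}$, and (TR) becomes
$\sigma^{-2g}=\sigma^{2(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Since $H$ is not cyclic, Lemma~\ref{cosets}(i) shows that no two consecutive
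$\sigma_i$ commute. In particular $H$ is nonabelian.

\emph{Case 1: $\sigma_1^2$ is central in $H$.}
By conjugacy, $\sigma_i^2=\sigma_1^2$ for all $i$. Thus $H/\ang{\sigma_1^2}$
satisfies the Coxeter relations and is a quotient of $S_n$. It is not cyclic,
because a group that is cyclic modulo a central subgroup is abelian. As
$n\ge5$, it must be $S_n$ itself. Hence $|G|\ge|H|\ge n!$, and equality forces
$G=H\cong S_n$.

\emph{Case 2: $\sigma_1^2$ is not central in $H$.}
We claim that $\sigma_k\notin H_{k+1}$ for $1\le k\le n-2$. For $k\ge2$ this
holds because $\sigma_{k-1}$ centralizes $H_{k+1}$ and does not commute with
$\sigma_k$. Suppose that $\sigma_1\in H_2$. Then $H=H_2$, so $a_1$ and $b_1$
centralize $H$ by (R1). Now (R4) reads $\sigma_1^2=[a_1,b_1]$, so $\sigma_1^2$
centralizes $H$ as well. This contradiction proves the claim.

Since $\sigma_1^2\ne1$, the conjugate $\sigma_{n-1}$ of $\sigma_1$ has order
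at least $3$. Lemma~\ref{cosets}(ii) gives
\[
 |G|\ \ge\ |H|\ =\ |\ang{\sigma_{n-1}}|\prod_{k=1}^{n-2}[H_k:H_{k+1}]
 \ \ge\ 3\cdot\frac{n!}{2}\ >\ n!.
\]

In both cases $|G|\ge n!$, and $|G|=n!$ only if $G\cong S_n$. The converse is
clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
Put $q=p^j$. Take $\sigma$ as in Lemma~\ref{reduced}, let $d$ be the order of
$\sigma^2$, and let $Z$ be the center of $G$. By Lemma~\ref{center},
\[
 G'=\ang{\sigma^2}\le Z\qquad\text{and}\qquad |G|=d^{2g}\,|Z|.
\]
As $G$ is nonabelian, it is 2-step nilpotent and $d>1$. Since $d$ divides
$g+n-1$, we have $d\ge p$.

If $d>p$, then $|G|\ge d^{2g+1}\ge(p+1)^{2g+1}>p^{2g}q$. The last inequality
is obvious for odd $p$, and for $p=2$ it says $3\cdot9^g>4\cdot4^g$.

If $d=p$, put $z=\sigma^2$ for odd $p$ and $z=\sigma$ for $p=2$. Then $z$ is
central of order $q$, and $z^{q/p}=\sigma^2$. Hence $|G|\ge p^{2g}q$. Equality
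forces $Z=\ang{z}$, and then $G$ is isomorphic to $E_0$ or $E_1$ by
Proposition~\ref{recognition}.

Conversely, $E_0$ and $E_1$ have order $p^{2g}q$ by Lemma~\ref{order}, and
they are nonisomorphic by Proposition~\ref{recognition}. In either group take
$a_r=x_r$ and $b_r=y_r$, with $\sigma=z^{(p+1)/2}$ for odd $p$ and $\sigma=z$
for $p=2$. Then $\ang{\sigma}=\ang{z}$, and $\sigma^2=z^{q/p}$ has order $p$,
which divides $g+n-1$. By Lemma~\ref{reduced} both groups are nonabelian
braid-reduced quotients.
\end{proof}

For the last assertion of Theorem~\ref{main}, note that $S_n$ is a
non-nilpotent quotient of $B_n(\Sigma_g)$. By (b), no finite non-nilpotent
quotient is braid-reduced, so (a) applies to all of them.

\begin{remark}[The role of the handle]
The proof of (a) uses only the braid relations and the relations (R1) and
(R4) for one pair $a_1,b_1$. That pair is needed for the step $k=1$, so the
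argument avoids Kolay's theorem on $B_n$ and does not reprove it.
\end{remark}

\end{document}
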